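\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spe}{\operatorname{Sp}_{\mathrm e}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calJ{\mathcal{J}}
\def\calR{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Products of three involutions on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

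\begin{document}
\maketitle

\begin{abstract}
On a separable infinite-dimensional complex Hilbert space, we prove that every invertible operator that satisfies no quadratic equation modulo the compact operators is the product of three involutions. For each class modulo the compact operators, we determine whether all, only some, or none of its invertible members are such products. This characterizes the products of three involutions in the Calkin algebra.

For the unitary problem, which goes back to Halmos and Kakutani, we characterize the products of three symmetries among the unitary operators with connected spectrum. We also show that a unitary operator is such a product whenever its essential spectrum lies in no closed half-circle.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $H$ be a separable infinite-dimensional complex Hilbert space. We write $\calB(H)$ for the algebra of its bounded operators, $\GL(H)$ for the group of the invertible ones, and $I$ for the identity. The spectrum and the essential spectrum of an operator $T$ are denoted by $\Sp(T)$ and $\Spe(T)$. An \textbf{involution} is an element with square $I$, and a \textbf{symmetry} is a unitary involution.

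The \emph{length problem} asks how many involutions are needed to factor a given element. A matrix with determinant $\pm1$ needs at most four \cite{GHR}, and the delicate point is to decide when three are enough. De Seguins Pazzis \cite{dSP1} proved that three always suffice once the matrix is augmented by a large identity block. His motivation was infinite-dimensional: in \cite{dSP2}, he used this theorem to classify the products of three involutions among the automorphisms of an infinite-dimensional vector space. There, only the perturbations of scalars by endomorphisms of small rank can fail to be such products.

For bounded operators the question is older, and much less is known. Radjavi \cite{Radjavi} showed that every element of $\GL(H)$ is the product of seven involutions. Four do not always suffice, and the case of five is recorded as open in \cite{dSP2}; see \cite{HOR} for roots of the identity of higher order. We know of no general result on the products of three involutions in $\GL(H)$.

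In the unitary group, Halmos and Kakutani \cite{HK} proved in 1958 that four symmetries always suffice and that three do not. The products of two symmetries are the unitary operators that are similar to their adjoint. For three symmetries, Bhat, Nayak and Shankar \cite{BNS} showed that the spectrum cannot lie in an open quadrant, and Marcoux, Radjavi and Zhang \cite{MRZ} studied the matrices with two eigenvalues. As the latter authors stress, three is the only number of factors for which no characterization is available.

Here, we study products of three factors in both groups. It turns out that three involutions suffice for almost all invertible operators. Yet the obvious translation of the algebraic theorem is false: the operator $2I\oplus 3I$ is not a compact perturbation of a scalar, and still it is not the product of three bounded involutions.

\subsection{Main results}

Let $T\in\calB(H)$. If $p(T)$ is compact for some nonzero polynomial $p$, the monic such polynomial of least degree is the \textbf{essential minimal polynomial} $\mu_T$, and its degree is the \textbf{essential degree} of $T$. Otherwise, the essential degree of $T$ is infinite.

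\begin{Def}
A polynomial is \textbf{resonant} when it has one of the following forms:
\begin{enumerate}[(i)]
\item $t-\lambda$, with $\lambda^4=1$;
\item $(t-\alpha)(t-\beta)$, where $q:=-\alpha\beta$ satisfies $|q|\neq1$ and, for some integer $k\geq1$,
$$\alpha q^k=\pm1\quad\text{or}\quad \alpha^2q^k=-1.$$
\end{enumerate}
\end{Def}

Our first theorem solves the length $3$ problem as far as the class of $T$ modulo the compact operators can decide it.

\begin{theo}\label{main}
Let $T\in\GL(H)$.
\begin{enumerate}[(a)]
\item If $T$ has essential degree at least $3$, or if it has essential degree $2$ and $|\mu_T(0)|=1$, then $T$ is the product of three involutions.
\item If $\mu_T$ is resonant, then some invertible compact perturbations of $T$ are products of three involutions and some are not.
\item In every other case, $T$ is not the product of three involutions.
\end{enumerate}
\end{theo}

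The operators of essential degree at least $3$ form a dense open subset of $\GL(H)$.

Point (a) holds for arbitrary quadratic factors. In particular, any of the three involutions can be replaced with a unipotent operator of index $2$:

\begin{theo}\label{quadratic}
Let $p_1,p_2,p_3$ be monic polynomials of degree $2$ that do not vanish at $0$. Let $T\in\GL(H)$. Assume that $T$ has essential degree at least $3$, or that it has essential degree $2$ and $|\mu_T(0)|=|p_1(0)p_2(0)p_3(0)|$. Then $T=S_1S_2S_3$ for some operators such that $p_1(S_1)=p_2(S_2)=p_3(S_3)=0$.
\end{theo}

Next come the results on symmetries. First, a widely spread spectrum is always sufficient:

\begin{theo}\label{halfcircle}
Let $U$ be a unitary operator whose essential spectrum is included in no closed half-circle. Then $U$ is the product of a symmetry and a bilateral shift, and hence of three symmetries.
\end{theo}

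For connected spectra we obtain a full characterization. Set
$$\varphi(z):=z^{-3}\quad\text{and}\quad m(z):=\dim\Ker(U-zI).$$
If $\Sp(U)$ is the whole circle, Theorem \ref{halfcircle} applies. If $\Sp(U)=\{\lambda\}$, the classical condition is $\lambda^4=1$, that is $\lambda=\varphi(\lambda)$. Here is the remaining case.

\begin{theo}\label{arc}
Let $U$ be a unitary operator whose spectrum is an arc $A$ of length $L\in(0,2\pi)$, with interior $A^\circ$. Then $U$ is the product of three symmetries if and only if both of the following conditions hold:
\begin{enumerate}[(i)]
\item $A\subset\varphi(A)$.
\item If $x\in A\smallsetminus\varphi(A^\circ)$, then $m(x)=\sum_y n_y$, where $y$ ranges over the endpoints of $A$ such that $\varphi(y)=x$, for some $n_y\in\N\cup\{\infty\}$ such that $3n_y\leq m(y)$ if $y\neq x$, and $n_y$ is even or infinite if $y=x=\pm i$.
\end{enumerate}
\end{theo}

These conditions are easy to read. If $L>\frac{2\pi}{3}$, both always hold. If $L=\frac{2\pi}{3}$, condition (i) always holds. If $L<\frac{2\pi}{3}$, condition (i) means that \emph{the middle half of $A$ contains a fourth root of unity}. Under (i), at most one point $x$ is concerned by (ii), so (ii) is automatic unless this point is an eigenvalue.

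\subsection{Application to the Calkin algebra and to longer products}

\begin{cor}
An element of the Calkin algebra is the product of three involutions if and only if it is invertible with index $0$ and one of the following holds:
\begin{enumerate}[(i)]
\item it is annihilated by no polynomial of degree $2$;
\item its minimal polynomial has degree $2$ and a constant term of modulus $1$;
\item its minimal polynomial is resonant.
\end{enumerate}
\end{cor}

\begin{proof}
The invertible elements with index $0$ are the classes of the invertible operators. Idempotents lift from the Calkin algebra, and hence so do involutions. The result then follows from Theorem \ref{main}.
\end{proof}

Longer products are an easy by-product (see Section \ref{longer}):

\begin{cor}\label{length}
An operator $T\in\GL(H)$ is the product of four involutions, unless $T-\lambda I$ is compact for some $\lambda$ with $|\lambda|\neq1$. In that case, exactly five are needed.
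\end{cor}

\subsection{Strategy, and structure of the article}

We follow the adjacency strategy of \cite{dSP1,dSP2}: given $T$, we look for a quadratic operator $S$ such that $ST$ is visibly the product of two quadratic operators. The targets in \cite{dSP2} are algebraic bilateral shifts. Here all similarities must be bounded, so we need a target whose similarity class withstands perturbations. Section \ref{prelim} provides one, a weighted shift whose spectrum is an annulus.

Theorem \ref{quadratic} is proved in Section \ref{adjsection}. The weighted shift takes care of essential degree $2$. In higher essential degree, we put $T$ in block companion form and write its constant coefficient as a multiplicative commutator.

Section \ref{resonance} completes the proof of Theorem \ref{main}. When $T=S_1S_2S_3$ has essential degree $2$, the essential spectrum of $S_1S_2$ is stable under $x\mapsto 1/x$, and also under $x\mapsto q/x$ outside of four points. If $|q|\neq1$, the resulting chains must stop at both ends, and this forces resonance. Such chains of eigenvalues appear for matrices in \cite{dSP1} and \cite{MRZ}. The operator that moves along them is the usual intertwiner of the double affine Hecke algebra of rank one \cite{Cherednik}.

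Section \ref{unitary} deals with symmetries. For Theorem \ref{arc}, we pass from three symmetries to four unitary operators with product $I$, and we solve the latter equation exactly by an open mapping argument. In Section \ref{optimality}, we show that Theorem \ref{halfcircle} is sharp and we state what remains open.

\section{On reciprocal operators}\label{prelim}

\subsection{Additional notation}

We write $A\simeq B$ when $A$ and $B$ are similar through a bounded isomorphism. Subspaces are closed. Until Section \ref{unitary}, direct sums of subspaces need not be orthogonal. A subspace is \textbf{cofinite} when it has finite codimension. A list $(u_1,\dots,u_d)$ is \textbf{$\delta$-free} when $\|\sum\lambda_ju_j\|^2\geq\delta^2\sum|\lambda_j|^2$ for all scalars $\lambda_j$.

On $\ell^2(H)$, whose sequences are indexed by $\N=\{0,1,\dots\}$, we denote by $V$ the forward shift, and we set $P_0:=I-VV^*$. The entries of an operator $C$ on $\ell^2(H)$ are written $C_{j,k}\in\calB(H)$.

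Let $\calF$ be a finite set of operators that contains $I$. A sequence $(u_n)$ of unit vectors is \textbf{$\calF$-separated} when the spaces $W_n:=\Vect\{Fu_n\mid F\in\calF\}$ are pairwise orthogonal and their closed sum has infinite codimension. Given $u_0,\dots,u_{n-1}$, the orthogonality conditions on $u_n$ define a cofinite subspace. Hence, if for each $n$ every cofinite subspace contains a unit vector with some property $(\mathcal P_n)$, we can choose such vectors with pairwise orthogonal $W_n$'s. Setting aside one more orthogonal vector at each step makes the sequence $\calF$-separated. We can moreover require that the images of the $u_n$'s under a given compact operator tend to $0$ at any prescribed speed.

\subsection{Basic lemmas}

We start with a standard consequence of Rosenblum's theorem \cite{Rosenblum}.

\begin{lemma}\label{rosenblum}
A block-triangular operator whose two diagonal blocks $A$ and $B$ have disjoint spectra is similar to $A\oplus B$.
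\end{lemma}

The next lemma is folklore. For $d=2$, it goes back to Brown and Pearcy \cite{BP1}.

\begin{lemma}\label{free}
Let $T$ have essential degree at least $d$. Then there exists $\delta>0$ such that every cofinite subspace contains a unit vector $u$ for which $(u,Tu,\dots,T^{d-1}u)$ is $\delta$-free.
\end{lemma}

\begin{proof}
Fix a free ultrafilter on $\N$. Consider the space of all weakly null sequences of $H$, modulo those whose norm tends to $0$ along the ultrafilter. An operator acts as zero on this space if and only if it is compact.

If every vector of a vector space is annihilated by a nonzero polynomial of degree less than $d$ in an endomorphism, then one such polynomial annihilates all vectors (Kaplansky's lemma). Hence there is a weakly null sequence $(\xi_n)$ such that the Gram matrices of the lists $(\xi_n,\dots,T^{d-1}\xi_n)$ have a positive definite limit along the ultrafilter. Projecting the $\xi_n$'s onto a cofinite subspace does not change this limit. It remains to normalize.
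\end{proof}

\begin{lemma}\label{four}
Let $a,b,c$ be involutions in a group, and set $w:=abc$. Then
$$w\,(cwc)\,(awa)\,(acwca)=1.$$
\end{lemma}

\begin{proof}
We have $w\,(cwc)=(ab)^2$, and conjugating by $a$ gives $(awa)(acwca)=(ba)^2$.
\end{proof}

\subsection{Recognizing products of two quadratic operators}

\begin{Def}
An invertible operator $Z$ is \textbf{reciprocal} when the underlying space splits as $M\oplus ZM$ for some subspace $M$ that is stable under $Z+Z^{-1}$.
\end{Def}

In that case $Z\simeq\mat0{-I}IN$, where $N$ is the restriction of $Z+Z^{-1}$ to $M$. For example, $X\oplus X^{-1}$ is reciprocal whenever $X-X^{-1}$ is invertible: take for $M$ the diagonal. The next computation is the one that is used for matrices in \cite[Section 5.1]{dSP1}.

\begin{lemma}\label{two}
Let $Z$ be reciprocal, and let $s,s'\in\C$. Then $Z=AB$ for some operators such that $A^2=sA+I$ and $B^2=s'B+I$.
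\end{lemma}

\begin{proof}
Let $x_1,x_2$ be the roots of $t^2-st-1$, and $y_1,y_2$ those of $t^2-s't-1$. With $N$ as above, the operators
$$A:=\mat{x_1I}0I{x_2I}\quad\text{and}\quad B:=\mat{y_1I}{N-(x_1y_1+x_2y_2)I}0{y_2I}$$
satisfy the required equations. The entries of $AB$ commute, its determinant is $I$, its trace is $N$, and its lower-left entry is $y_1I$. By the Cayley--Hamilton theorem, $AB\simeq\mat0{-I}IN\simeq Z$.
\end{proof}

\begin{lemma}[Annulus Lemma]\label{annulus}
Let $r>1$, and let $C$ be an operator on $\ell^2(H)$ such that $C_{0,0}$ is invertible and
$$\sum_{(j,k)\neq(0,0)}r^{-2j}\|C_{j,k}\|<\|C_{0,0}^{-1}\|^{-1}.$$
Then $Z_C:=\mat{rV}C0{r^{-1}V^*}$ is reciprocal.
\end{lemma}

\begin{proof}
First, we prove that $Z_C\simeq Z_{P_0}$. Set
$$B:=\sum_{j\geq0}r^{-2j}V^{*j}CV^{*j}\quad\text{and}\quad Y:=r^{-1}V^*B.$$
Conjugating $Z_C$ by $\mat IY0I$ replaces $C$ with
$$C+r^{-1}YV^*-rVY=B-VV^*B=P_0B.$$
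Now $P_0B=P_0G$, where $G:=\sum_{j,k}r^{-2j}C_{j,k}V^{*(j+k)}$ and $C_{j,k}$ acts on each coordinate. By our assumption $G$ is invertible, and it commutes with $V^*$. Conjugating by $I\oplus G$ then yields $Z_{P_0}$.

Next, $Z:=Z_{P_0}$ is invertible, with inverse $\mat{r^{-1}V^*}0{P_0}{rV}$. Set
$$M:=\{(r^{-1}V^*\xi,\xi)\mid\xi\in\ell^2(H)\}.$$
Then $ZM=\{(\xi,r^{-1}V^*\xi)\mid\xi\in\ell^2(H)\}$, which is a complement of $M$ because $r>1$. Finally,
$$(Z+Z^{-1})(r^{-1}V^*\xi,\xi)=(r^{-1}V^*\eta,\eta)\quad\text{for }\eta:=(rV+r^{-1}V^*+r^{-1}P_0V^*)\xi.\qedhere$$
\end{proof}

\section{The Adjacency Theorem}\label{adjsection}

This section is devoted to the following result.

\begin{theo}[Adjacency Theorem]\label{adj}
Let $T\in\GL(H)$ satisfy the assumption of point (a) of Theorem \ref{main}, and let $s\in\C$. Then there is an operator $S$ such that $S^2=sS+I$ and $ST$ is reciprocal.
\end{theo}

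\subsection{The case of essential degree $2$}\label{degree2}

Write $p:=\mu_T=t^2-\tau t-q$, with $|q|=1$. Take $\delta$ from Lemma \ref{free} for $d=2$, and let $0<\varepsilon\leq\delta/2$. Below, $c$ denotes a large enough constant that depends only on $T$ and $\delta$.

Choose an $\{I,T,T^2\}$-separated sequence $(u_k)$ such that every pair $(u_k,Tu_k)$ is $\delta$-free and $\sum_k\|p(T)u_k\|\leq\varepsilon$. Denote by $P$ its closed span. By splitting the sequence into infinitely many infinite subsequences, we identify $P$ with $\ell^2(H)$. If $\varepsilon_n$ is the norm of $p(T)$ on the $n$-th coordinate space, then $\sum_n\varepsilon_n\leq\varepsilon$.

The sum $P\oplus TP$ is direct and closed, and it has infinite codimension. Set $Q:=TP\oplus(P\oplus TP)^\perp$. The projection $\Pi$ onto $P$ along $Q$ has norm at most $1/\delta$. By separation, $\Gamma:=\Pi T^2|_P$ is diagonal in the basis $(u_k)$, and we write $\Gamma=\bigoplus_n\Gamma_n$. Since $\Gamma-qI=\Pi\,p(T)|_P$, we have
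\begin{equation}\label{gamma}
\sum_n\|\Gamma_n-qI\|\leq\tfrac12.
\end{equation}
In particular $\|\Gamma^{-1}\|\leq2$. Hence $T\Gamma^{-1}\Pi T$ is a projection of $Q$ onto $TP$. Its kernel $R:=Q\cap T^{-1}Q$ is infinite-dimensional. Choose a unitary $\iota:H\to R$, and identify $\ell^2(H)$ with $Q$ through
$$\xi\mapsto\iota\xi_0+T(V^*\xi).$$
The resulting isomorphism from $\ell^2(H)^2$ to $P\oplus Q=H$ and its inverse are bounded independently of $\varepsilon$. In these coordinates,
$$T=\mat0{\Gamma V^*}VD$$
for some operator $D$, on which we need two facts.
\begin{itemize}
\item The operator $T$ maps $P\oplus R$ onto $Q$, and $P$ onto $TP$. The isomorphism it induces between the quotients is $D_{0,0}$. Hence $D_{0,0}$ is invertible and $\|D_{0,0}^{-1}\|\leq c$.
\item For $u\in P$ we have $(I-\Pi)T^2u=\tau Tu+(I-\Pi)p(T)u$. Hence, for $k\geq1$, the entry $D_{j,k}$ is within $c\,\varepsilon_{k-1}$ of $\tau I$ if $j=k$, and of $0$ otherwise.
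\end{itemize}

Let $r>1$, and set $S:=\mat{sI}{rI}{r^{-1}I}0$. Then $S^2=sS+I$ and
$$ST=\mat{rV}{rD+s\Gamma V^*}0{r^{-1}\Gamma V^*}.$$
Define $W:=\bigoplus_nw_n$ by $w_0:=I$ and $w_{n+1}:=\Gamma_n^{-1}w_n$. Because of \eqref{gamma} and of the equality $|q|=1$, both $W$ and $W^{-1}$ have norm at most $2$. Moreover $W^{-1}\Gamma V^*W=V^*$. It follows that
$$ST\simeq Z_C,\quad\text{where } C:=(D+r^{-1}s\Gamma V^*)W.$$
Here $C_{0,0}=D_{0,0}$, and $\sum_{k\geq1}\|C_{0,k}\|\leq2c\varepsilon+r^{-1}|s|$. The sums $\sum_k\|C_{j,k}\|$ are bounded independently of $j$ and $r$. Therefore, as $r\to\infty$,
$$\sum_{(j,k)\neq(0,0)}r^{-2j}\|C_{j,k}\|\leq2c\varepsilon+O(r^{-1}).$$
We choose $\varepsilon$ such that $2c\varepsilon<1/c$, and then $r$ large. The Annulus Lemma shows that $ST$ is reciprocal.

\subsection{An auxiliary result on commutators}

An invertible operator is a multiplicative \textbf{commutator} if and only if it reads $XY$ with $Y\simeq X^{-1}$. This property is stable under similarity and inversion. In the next lemma, the first point goes back to Brown and Pearcy \cite{BP2}, and the second one adapts Sourour's method for matrices \cite{Sourour}.

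\begin{lemma}\label{glue}
\begin{enumerate}[(a)]
\item If $A$ is invertible, then $A\oplus I_H$ is a commutator.
\item Let $C\in\GL(H)$, and let $E$ be an idempotent. If both $EC|_{\im E}$ and $(I-E)C^{-1}|_{\Ker E}$ are commutators, then so is $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By moving part of $I_H$ into $A$, we can assume that $A$ acts on $H$. On $\ell^2(\Z;H)$, let $X$ be diagonal with entry $A$ for $n\geq0$ and entry $I$ for $n<0$. Let $B$ be the bilateral shift. Then $XBX^{-1}B^{-1}\simeq A\oplus I_H$.

(b) Set $C_1:=EC|_{\im E}$. Block elimination gives $C=L(C_1\oplus C_2)U$, where $L$ and $U$ are respectively lower and upper block-triangular with identity diagonal blocks. Moreover $C_2^{-1}=(I-E)C^{-1}|_{\Ker E}$. Write $C_j=X_jY_j$ with $Y_j\simeq X_j^{-1}$, and set
$$X:=L(\nu X_1\oplus X_2)\quad\text{and}\quad Y:=(\nu^{-1}Y_1\oplus Y_2)U.$$
Then $C=XY$. For large $\nu$, Lemma \ref{rosenblum} gives $Y\simeq X^{-1}$.
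\end{proof}

\begin{lemma}\label{commutator}
Every $C\in\GL(H)$ with essential degree at least $2$ is a commutator.
\end{lemma}

\begin{proof}
We will use the following construction twice. Let $(W_n)$ be pairwise orthogonal subspaces. Let $x_n,y_n\in W_n$ form bounded sequences such that $\langle x_n,y_n\rangle=1$, and $\langle Cx_k,y_n\rangle=0$ for $k\neq n$. Assume that the scalars $g_n:=\langle Cx_n,y_n\rangle$ are bounded away from $0$ and that $g_n=1$ for even $n$. Then $E:=\sum_n\langle\cdot,y_n\rangle x_n$ is a bounded idempotent. The operator $EC|_{\im E}$ is diagonal with entries $g_n$, so it is a commutator by Lemma \ref{glue}(a). Hence $C$ is a commutator provided that
$$C':=(I-E)C^{-1}|_{\Ker E}$$
is one. We will also use this elementary fact:
\begin{itemize}
\item[$(*)$] Given nonzero vectors $\xi,\eta$, there is a unit vector $\zeta$ in their span such that $|\langle\xi,\zeta\rangle|\geq\|\xi\|/\sqrt2$ and $|\langle\eta,\zeta\rangle|\geq\|\eta\|/\sqrt2$.
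\end{itemize}
Indeed, after a change of phase $\langle\xi,\eta\rangle\geq0$, and the bisector works.

\medskip\noindent\textbf{Step 1.} \emph{Every invertible operator $C$ with an infinite-dimensional fixed space is a commutator.}

Choose a $\{(C^*)^{-1},I,C^*\}$-separated sequence $(u_n)$ of fixed vectors. For even $n$, set $x_n=y_n:=u_n$. For odd $n$, let $y_n$ be the normalization of $(C^*)^{-1}u_n-u_n$; if this vector is zero, we omit the pair $(x_n,y_n)$. Both $y_n$ and $C^*y_n$ belong to $W_n$ and are orthogonal to $u_n$. Applying $(*)$ to them and rescaling, we get a suitable $x_n$, which is orthogonal to $u_n$.

For odd $n$, the vector $u_n$ is orthogonal to all the $x_k$'s and $y_k$'s. Hence $u_n\in\Ker E$ and $C'u_n=u_n$. Moreover, for all $\xi\in\Ker E$,
$$\langle C'\xi,u_n\rangle=\langle\xi,(C^*)^{-1}u_n\rangle=\langle\xi,u_n\rangle.$$
Thus these vectors span a reducing subspace on which $C'$ is the identity. By Lemma \ref{glue}(a), $C'$ is a commutator.

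\medskip\noindent\textbf{Step 2.} \emph{The case when $C$ has essential degree at least $2$.}

By Lemma \ref{free}, there is a $\{C^{-1},I,C\}$-separated sequence $(u_n)$ such that the distances from $Cu_n$ and from $C^{-1}u_n$ to $\C u_n$ are bounded away from $0$.

For even $n$, set $x_n:=u_n$ and choose $y_n\in\Vect(u_n,Cu_n)$ such that $\langle u_n,y_n\rangle=\langle Cu_n,y_n\rangle=1$. For odd $n$, set $x_n:=C^{-1}u_n-u_n$, so that $Cx_n=u_n-Cu_n$. Apply $(*)$ to the components of $x_n$ and $Cx_n$ that are orthogonal to $u_n$. After rescaling, this gives a suitable $y_n$, which is orthogonal to $u_n$.

For odd $n$, we then have $u_n\in\Ker E$ and $C'u_n=(I-E)(u_n+x_n)=u_n$. By Step 1, $C'$ is a commutator.
\end{proof}

\subsection{The case of essential degree at least $3$}

\begin{lemma}\label{companion}
Let $T\in\GL(H)$ have essential degree at least $3$. Then $T\simeq\mat0CID$, where $C$ is invertible and has essential degree at least $2$.
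\end{lemma}

\begin{proof}
By Lemma \ref{free}, there is an $\{I,T,T^2\}$-separated sequence $(u_n)$ for which the lists $(u_n,Tu_n,T^2u_n)$ are all $\delta$-free. Let $a$ be an isometry from $H$ onto its closed span. Let $b$ be an isometry from $H$ onto the orthogonal complement of the $W_n$'s. The row operator $(a,Ta,T^2a,b):H^4\to H$ is invertible.

For $\varepsilon>0$, set $a':=Ta+\varepsilon b$. For small $\varepsilon$, the row $(a,Ta,Ta',b)$ is invertible, and its inverse remains bounded as $\varepsilon\to0$. Hence $(a,a',Ta,Ta')$ is invertible too. The $a$-coordinate of a vector is the same in these two systems, and so is its $Ta'$-coordinate. In the second system, with blocks that act on $H^2$,
$$T=\mat0CID\quad\text{and}\quad T^{-1}=\mat{-DC^{-1}}I{C^{-1}}0.$$
The $(1,1)$-entry of $C$ is the $a$-coordinate of $T^2a=Ta'-\varepsilon Tb$. The $(2,2)$-entry of $C^{-1}$ is the $Ta'$-coordinate of $T^{-1}a'=a+\varepsilon T^{-1}b$. Both are $O(\varepsilon)$, and we choose $\varepsilon$ so that both have norm less than $1$. If $C-\lambda I$ were compact, we would get $|\lambda|<1$ and $|\lambda|^{-1}<1$.
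\end{proof}

Now let $T=\mat0CID$ be as in Lemma \ref{companion}. By Lemma \ref{commutator}, we have $C=YX$ with $Y\simeq X^{-1}$. After multiplying $X$ by a large scalar and dividing $Y$ by it, we can assume that $\Sp(X)$ lies outside of the closed unit disc.

Let $x_1,x_2$ be the roots of $t^2-st-1$. For every operator $F$, the operator $S:=\mat{x_1I}0F{x_2I}$ satisfies $S^2=sS+I$, and
$$ST=\mat0{x_1C}{x_2I}{FC+x_2D}\simeq\mat0{-C}I{FC+x_2D}.$$
Since $C$ is invertible, we can choose $F$ such that $FC+x_2D=X+Y$. Conjugating by $\mat IY0I$ and using Lemma \ref{rosenblum}, we find
$$ST\simeq\mat Y0IX\simeq X^{-1}\oplus X,$$
which is reciprocal. The Adjacency Theorem is proved.

\subsection{Proofs of Theorem \ref{quadratic} and Corollary \ref{length}}\label{longer}

In Theorem \ref{quadratic}, we can rescale the three factors, and $T$ accordingly, so as to have $p_j=t^2-s_jt-1$. The assumption on $T$ is then the one of the Adjacency Theorem. Take $S$ such that $S^2=-s_1S+I$ and $ST$ is reciprocal. Then $p_1(S^{-1})=0$, and Lemma \ref{two} provides the other two factors. This proves Theorem \ref{quadratic}, and point (a) of Theorem \ref{main} with it.

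We turn to Corollary \ref{length}. Let $T$ have essential degree $2$. Define $P$ and $Q$ as in Section \ref{degree2}, and identify $Q$ with $\ell^2(H)$ as we did there, but with $(P\oplus TP)^\perp$ in the place of $R$. This needs no assumption on $|q|$. If $S$ exchanges the two copies of $\ell^2(H)$, then $ST$ restricts to $V$ on $P$. Hence $ST$ has infinite essential degree, and $T$ is the product of four involutions.

Assume now that $T-\lambda I$ is compact. Let $S$ be an involution whose two eigenspaces are infinite-dimensional. Then $\mu_{ST}=t^2-\lambda^2$. Hence $T$ is the product of five involutions, and of four if $|\lambda|=1$.

Conversely, assume that $T=AB$, where $A$ and $B$ are products of two involutions. Their essential spectra are stable under inversion, and $\Spe(A)=\lambda\Spe(B)^{-1}$. Hence $\Spe(A)=\lambda^2\Spe(A)$, which forces $|\lambda|=1$.

\section{Resonance}\label{resonance}

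Here, we prove points (b) and (c) of Theorem \ref{main}.

\subsection{The case of essential degree $1$}

If $T$ is the product of three involutions and $T-\lambda I$ is compact, then $\lambda^4=1$ by Lemma \ref{four}. Conversely, let $\lambda^4=1$. Then $\lambda I$ is the product of three symmetries: this is obvious for $\lambda=\pm1$, and $iI_2$ is the product of the three Pauli matrices. On the other hand, if $F$ has rank $1$ and $\lambda(I+F)$ is the product of three involutions, then Lemma \ref{four} gives $\det(I+F)^4=1$. This settles essential degree $1$.

In the rest of the section, we set
$$p:=(t-\alpha)(t-\beta)=t^2-\tau t-q\quad(q\neq0),\qquad h(t):=-t^{-2}p(t)p(-t),$$
and we denote by $\Lambda$ the multiplicative group generated by $-1$, $\alpha$ and $\beta$. Resonance is preserved when both roots are inverted. Hence, by replacing $T$ with $T^{-1}$, we can reduce the case $|q|<1$ to the case $|q|>1$.

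\subsection{Resonance is necessary}

Let $\calJ$ be the ideal of compact operators, the one of trace-class operators, or $\{0\}$. We write $\equiv$ for congruence modulo $\calJ$.

\begin{lemma}\label{intertwiner}
Let $T\in\GL(H)$ satisfy $p(T)\equiv0$, and let $S$ be an involution. Set $X:=TS$, $X':=qX^{-1}$ and $K:=XS-SX$. Then
\begin{gather}
K\equiv(X-X')S-\tau I\equiv\tau I-S(X-X'),\label{K1}\\
KX\equiv X'K,\qquad KX'\equiv XK,\qquad K^2\equiv h(X).\label{K2}
\end{gather}
Moreover, if $x\in\Spe(X)\smallsetminus\{\pm\alpha,\pm\beta\}$ then $q/x\in\Spe(X)$.
\end{lemma}

\begin{proof}
The relation $T-qT^{-1}\equiv\tau I$ reads $XS\equiv SX'+\tau I$. Conjugating it by $S$ gives $SX\equiv X'S+\tau I$. This yields \eqref{K1}. Next,
$$KX\equiv(X-X')(X'S+\tau I)-\tau X\equiv X'K,$$
and the second relation in \eqref{K2} follows by taking inverses of $X$ and $X'$. Multiplying the two expressions in \eqref{K1}, and noting that $(X-X')S+S(X-X')\equiv2\tau I$, we get $K^2\equiv\tau^2I-(X-X')^2=h(X)$.

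Finally, let $x\neq0$ satisfy $h(x)\neq0$ and $q/x\notin\Spe(X)$. In the Calkin algebra, $X'-x$ is invertible, and $Y:=K(X'-x)^{-1}K$ satisfies $(X-x)Y=Y(X-x)=h(X)$. Since $h(t)-h(x)$ is a multiple of $t-x$ among Laurent polynomials, $X-x$ is invertible in that algebra.
\end{proof}

\begin{prop}\label{chain}
Let $T=S_1S_2S_3$ be a product of three involutions, with $\mu_T=p$ and $|q|>1$. Set $X:=S_1S_2$ and $\Sigma:=\Spe(X)$. Then $p$ is resonant, and $\Sigma$ is a finite subset of $\Lambda$.

Assume in addition that $p(T)$ is of trace class. Then so is $(X-xI)E_x$ for all $x\in\Sigma$, where $E_x$ is the Riesz idempotent of $X$ for a small disc around $x$.
\end{prop}

\begin{proof}
Take for $\calJ$ the trace class if it contains $p(T)$, and the compact ideal otherwise. We apply Lemma \ref{intertwiner} with $S=S_3$. Label the roots so that $|\alpha|\leq|\beta|$. Then $|\beta|>1$.

\medskip\noindent\textbf{Step 1.} \emph{The shape of $\Sigma$.}

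Since $S_1XS_1=X^{-1}$, the set $\Sigma$ is stable under inversion. Hence $x/q\in\Sigma$ for all $x\in\Sigma\smallsetminus\{\pm\alpha,\pm\beta\}$. An element $x_0\in\Sigma$ of least modulus must therefore lie in $\{\pm\alpha,\pm\beta\}$. As $|x_0|\leq1$, we get $x_0=\pm\alpha$. In particular $|\alpha|\leq1<|\beta|$, so $\tau\neq0$ and the zeros of $h$ are simple.

All the elements of $\Sigma$ have modulus at most $|\alpha|^{-1}<|\beta|$, whence $\pm\beta\notin\Sigma$. Thus, dividing repeatedly by $q$, we go from any element of $\Sigma$ to $\pm\alpha$ without leaving $\Sigma$. It follows that $\Sigma$ is a finite set of numbers $\pm\alpha q^j$ with $j\geq0$. Applying this to $x_0^{-1}$, we find a sign $\epsilon$ and an integer $k\geq0$ such that
\begin{equation}\label{ends}
\alpha^2q^k=\pm1\quad\text{and}\quad\epsilon\alpha q^j\in\Sigma\ \text{ for }0\leq j\leq k.
\end{equation}

\noindent\textbf{Step 2.} \emph{We have $(X-xI)E_x\equiv0$ for all $x\in\Sigma$.}

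As $\Sigma$ is finite, the rest of $\Sp(X)$ consists of isolated eigenvalues with finite algebraic multiplicity. Hence $E_x$ is defined for every $x\neq0$ up to finite rank. We have $E_x\equiv0$ if and only if $x\notin\Sigma$, and $\sum_{x\in\Sigma}E_x\equiv I$.

If an operator $Y$ satisfies $YX\equiv\gamma X^{-1}Y$ for some scalar $\gamma\neq0$, then $YE_x\equiv E_{\gamma/x}Y$. To see this, integrate the resolvent identity in the Banach space $\calJ$ over a small circle around $x$. In particular,
$$S_1E_x\equiv E_{1/x}S_1\quad\text{and}\quad KE_x\equiv E_{q/x}K.$$

For $x=\pm\alpha$ we have $q/x=\mp\beta\notin\Sigma$. Hence $KE_x\equiv0$, and then $h(X)E_x\equiv0$. Since $x$ is a simple zero of $h$, the claim holds for $x$.

Let now $x\in\Sigma\smallsetminus\{\pm\alpha\}$, and assume that the claim holds for $x/q$. Conjugating by $S_1$, we get it for $q/x$. Then
$$h(X)(X-xI)E_x\equiv K(X'-xI)E_{q/x}K\equiv0.$$
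As $h(x)\neq0$, the claim holds for $x$. By induction, it holds on $\Sigma$.

\medskip\noindent\textbf{Step 3.} \emph{Discarding two cases in \eqref{ends}.}

Assume that $k=0$. Then $|\alpha|=1$ and $\Sigma\subset\{\pm\alpha\}$, so $K\equiv0$. Hence $T^2=XS_3XS_3\equiv X^2\equiv\alpha^2I$. This gives $p=t^2-\alpha^2$, whereas $\tau\neq0$.

Assume next that $\alpha^2q^k=1$ with $k$ odd. Then $x:=\epsilon\alpha q^{(k+1)/2}$ belongs to $\Sigma$ and satisfies $x=q/x$. By Step 2, $(X-X')E_x\equiv0$. The two expressions in \eqref{K1} then give $-\tau E_x\equiv E_xKE_x\equiv\tau E_x$. Hence $E_x\equiv0$, which is absurd.

Therefore $k\geq1$, and either $\alpha^2q^k=-1$, or $k$ is even and $\alpha q^{k/2}=\pm1$.
\end{proof}

Point (c) of Theorem \ref{main} is now established.

\subsection{The resonant classes}

Let $\mu_T=p$ be resonant. Note that $\alpha\neq\beta$. By lifting an idempotent, we find a compact perturbation $T_0$ of $T$ such that $T_0\simeq\alpha I_H\oplus\beta I_H$. The next two lemmas complete the proof of Theorem \ref{main}.

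\begin{lemma}
The operator $T_0$ is the product of three involutions.
\end{lemma}

\begin{proof}
We use cycles of eigenvalues, as in \cite[Section 5]{dSP1}. The product of $\operatorname{diag}(\alpha,\beta)$ with the involution $\mat z{1-z^2}1{-z}$ has determinant $q$ and trace $(\alpha-\beta)z$. So it can be made similar to $\operatorname{diag}(x,q/x)$ for any $x\neq0$ such that $x^2\neq q$.

Let $k$ be as in the definition of resonance. We use $k$ such blocks, with $x=\alpha q^j$ for $1\leq j\leq k$. This is allowed, because $x^2/q$ is an odd power of $q$ if $\alpha q^k=\pm1$, and the opposite of a power of $q$ if $\alpha^2q^k=-1$. We add the block $\alpha I_1$, multiplied by $1$. The resulting diagonalizable matrix has eigenvalues
$$\alpha q^j\ \ (0\leq j\leq k)\qquad\text{and}\qquad(\alpha q^j)^{-1}\ \ (0\leq j<k).$$
If $\alpha q^k=\pm1$, this list is stable under inversion. If $\alpha^2q^k=-1$, we add one more block $\alpha I_1$, multiplied by $-1$; it supplies the missing eigenvalue $(\alpha q^k)^{-1}=-\alpha$. In both cases we get a product of two involutions.

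Thus one of $\alpha I_{k+1}\oplus\beta I_k$ and $\alpha I_{k+2}\oplus\beta I_k$ is the product of three involutions, and $T_0$ is similar to the direct sum of infinitely many copies of it.
\end{proof}

\begin{lemma}
Let $F$ have rank $1$. If $(I+F)T_0$ is the product of three involutions, then $\det(I+F)^2$ belongs to the countable group $\Lambda$.
\end{lemma}

\begin{proof}
We can assume that $|q|>1$. Write $(I+F)T_0=S_1S_2S_3$, and set $X:=S_1S_2$ and $Y:=T_0S_3$. Then $XY^{-1}=I+F$. By Proposition \ref{chain}, the common essential spectrum $\Sigma$ of $X$ and $Y$ is a finite subset of $\Lambda$.

Let $Z\in\{X,Y\}$. Split $\Sp(Z)$ into disjoint closed parts, each containing exactly one $x\in\Sigma$. Denote by $E_x^Z$ the Riesz idempotents, and set $Z_0:=\sum_xxE_x^Z$. Each $E_x^X-E_x^Y$ is of trace class, by the resolvent identity. By Proposition \ref{chain}, so is $X-X_0$, and hence so is $Y-Y_0$.

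By Lidskii's theorem \cite{Simon},
$$\det(ZZ_0^{-1})=\prod_\lambda\frac{\lambda}{\omega(\lambda)},$$
where $\lambda$ ranges over $\Sp(Z)\smallsetminus\Sigma$ with algebraic multiplicities, and $\omega(\lambda)$ is the point of $\Sigma$ in the same part as $\lambda$. Apart from finitely many terms, which all lie in $\Lambda$, this list of eigenvalues is invariant under $\lambda\mapsto\gamma/\lambda$. For $Z=X$ this holds with $\gamma=1$. For $Z=Y$ it holds with $\gamma=q$, by \eqref{K2} applied with $\calJ=\{0\}$. Moreover $\omega(\lambda)\,\omega(\gamma/\lambda)=\gamma$ for all but finitely many $\lambda$. Hence $\det(ZZ_0^{-1})^2\in\Lambda$.

Finally, $\det(e^Ae^{-B})=e^{\tr(A-B)}$ whenever $A-B$ is of trace class. Therefore
$$\det(X_0Y_0^{-1})=\prod_{x\in\Sigma}x^{\tr(E_x^X-E_x^Y)}.$$
Each exponent is an integer, being the Fredholm index of $E_x^Y:\im E_x^X\to\im E_x^Y$. So this determinant lies in $\Lambda$. We conclude by writing $XY^{-1}=(XX_0^{-1})(X_0Y_0^{-1})(YY_0^{-1})^{-1}$.
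\end{proof}

\section{Products of three symmetries}\label{unitary}

In this section all direct sums are orthogonal. Any direct sum of products of three symmetries is again such a product.

\subsection{Proof of Theorem \ref{halfcircle}}

The assumption means that $0$ is interior to the convex hull of $\Spe(U)$. The numerical range of the compression of $U$ to a cofinite subspace is convex, and its closure includes $\Spe(U)$. Hence it contains $0$. We deduce that there is a $\{U^{-1},I,U\}$-separated sequence $(u_k)$ such that $\langle Uu_k,u_k\rangle=0$ for all $k$.

Split the index set into infinite parts $N_0,N_1,\dots$, and set
$$M_n:=\bigoplus_{k\in N_n}\C u_k,\qquad Q_0:=\Bigl(\bigoplus_kW_k\Bigr)^\perp,\qquad Q_{n+1}:=\bigoplus_{k\in N_n}(W_k\ominus\C u_k).$$
These spaces are infinite-dimensional, and $H$ is their orthogonal sum. Moreover $U^{\pm1}M_n\subset Q_{n+1}$.

Choose a symmetry $J$ that exchanges $M_n$ and $Q_n$ for all $n$, and set $Z:=JU$. Then
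$$ZM_n\subset M_{n+1}\quad\text{and}\quad Z^{-1}Q_n\subset Q_{n+1}.$$
Hence $M:=\bigoplus_nM_n$ satisfies
$$ZM\subset M,\qquad\bigcap_{n\geq0}Z^nM=\{0\},\qquad\bigcap_{n\geq0}Z^{-n}M^\perp=\{0\}.$$
It follows that $H=\bigoplus_{n\in\Z}Z^n(M\ominus ZM)$, that is, $Z$ is a bilateral shift. Such a shift is the product of the two symmetries induced by $n\mapsto1-n$ and $n\mapsto-n$. As $U=JZ$, Theorem \ref{halfcircle} is proved.

\subsection{Connected spectra: necessary conditions}

Let $U=abc$, where $a,b,c$ are symmetries, and assume that $\Sp(U)$ is the arc
$$A=\{\omega e^{i\theta}\mid-\ell\leq\theta\leq\ell\},\quad\text{with }\ell>0.$$
If $3\ell>\pi$, then $\varphi(A^\circ)$ is the whole circle and there is nothing to prove. So we assume that $3\ell\leq\pi$. Set
$$U_1:=cUc,\quad U_2:=aUa,\quad U_3:=acUca,\quad\text{and}\quad V_j:=\omega^{-1}U_j.$$
By Lemma \ref{four}, $V_1V_2V_3=\omega^{-3}U^{-1}$.

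We use the classical bound for the spectrum of a product of unitary operators, along with its equality case. Endow the unit sphere of $H$ with the geodesic distance $\arccos\operatorname{Re}\langle\xi,\eta\rangle$. For $0\leq\rho\leq\pi$, a unitary operator has its spectrum in $\{e^{i\theta}\mid|\theta|\leq\rho\}$ if and only if it moves every unit vector by at most $\rho$. Each $V_j$ moves unit vectors by at most $\ell$, so $V_1V_2V_3$ moves them by at most $3\ell$. This gives $A\subset\varphi(A)$, which is condition (i).

Now let $x\in A\smallsetminus\varphi(A^\circ)$. For an endpoint $y$ of $A$, set
$$N_y:=\{\xi\in H\mid U_1\xi=U_2\xi=U_3\xi=y\xi\}\subset\Ker\bigl(U-\varphi(y)I\bigr).$$

\begin{lemma}
The space $\Ker(U-xI)$ is the orthogonal sum of the spaces $N_y$ for which $\varphi(y)=x$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector such that $U\xi=x\xi$. Consider
$$\xi_0:=\xi,\quad\xi_1:=V_3\xi_0,\quad\xi_2:=V_2\xi_1,\quad\xi_3:=V_1\xi_2=e^{\pm3i\ell}\xi.$$
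Consecutive distances are at most $\ell$, and the distance from $\xi_0$ to $\xi_3$ is $3\ell$. Hence these points are equally spaced on a great circle:
$$\xi_j=\cos(j\ell)\,\xi+\sin(j\ell)\,\eta,\quad\text{where }\|\eta\|=1\text{ and }\operatorname{Re}\langle\xi,\eta\rangle=0.$$
Define $\xi_{-1}$ by the same formula.

Let $j\in\{0,1,2\}$ and $W:=V_{3-j}$. The positive operator $W+W^{-1}-2\cos(\ell)I$ has expectation $0$ at $\xi_j$, so it annihilates $\xi_j$. Hence $W$ maps $\xi_{j-1}$ to $\xi_j$, as well as $\xi_j$ to $\xi_{j+1}$. Thus $V_1,V_2,V_3$ all act as the rotation of angle $\ell$ on the real span of $\xi$ and $\eta$. It follows that $\xi\mp i\eta\in N_y$ for $y=\omega e^{\pm i\ell}$. Hence $\xi$ lies in the sum of the two orthogonal spaces $N_y$. Its component in $N_y$ vanishes if $\varphi(y)\neq x$.
\end{proof}

It remains to check that the numbers $n_y:=\dim N_y$ satisfy condition (ii). Let $\varphi(y)=x$ and $\xi\in N_y$. Then $c\xi$, $a\xi$ and $ca\xi$ belong to $\Ker(U-yI)$. The relations $Uc\xi=yc\xi$ and $Ua\xi=ya\xi$ read $b\xi=y\,ac\xi$ and $ca\xi=y\,b\xi$. Hence
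\begin{equation}\label{anti}
ca\xi=y^2ac\xi.
\end{equation}

\noindent\textbf{Case 1:} $y\neq x$.\\
The space $N_y$ is orthogonal to $\Ker(U-yI)$, and hence to $aN_y$, $cN_y$ and $caN_y$. By \eqref{anti}, $caN_y=acN_y$. Applying $a$ or $c$ to these orthogonality relations, we see that $aN_y$, $cN_y$ and $caN_y$ are pairwise orthogonal. Therefore $3n_y\leq m(y)$.

\medskip\noindent\textbf{Case 2:} $y=x=\pm i$.\\
By \eqref{anti}, the span of $\xi,a\xi,c\xi,ca\xi$ is stable under $a$ and $c$. It is included in $\Ker(U-yI)$, and hence in $N_y$. Thus $a$ and $c$ induce symmetries of $N_y$, which anticommute by \eqref{anti}. Therefore $n_y$ is even or infinite.

\subsection{Four unitary operators with product $I$}

Lemma \ref{four} has the following partial converse.

\begin{lemma}\label{induced}
Let $U_0,U_1,U_2,U_3$ be unitary operators on a Hilbert space, possibly of finite dimension, such that $U_0U_1U_2U_3=I$. Then $U_0\oplus U_1\oplus U_2\oplus U_3$ is the product of three symmetries.
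\end{lemma}

\begin{proof}
Multiply this operator on the right by the symmetry that exchanges the first two summands and also the last two. We obtain $\mat0{U_0}{U_1}0\oplus\mat0{U_2}{U_3}0$. Since $U_2U_3=(U_0U_1)^*$, this is unitarily equivalent to $W\oplus W^*$, where $W:=\mat0{U_0U_1}I0$. Finally,
$$W\oplus W^*=\mat0W{W^*}0\mat0II0.\qedhere$$
\end{proof}

The next lemma has no analogue in finite dimension, because of the determinant.

\begin{lemma}\label{open}
Let $\eta>0$. There exist $\varepsilon>0$ and unitary operators $G_1,G_2,G_3$ within $\eta$ of $I$, whose nonzero spectral projections all have infinite rank, with the following property. Whenever unitary operators $V_0,\dots,V_3$ satisfy $\|V_0-I\|<\varepsilon$ and $\|V_j-G_j\|<\varepsilon$ for $j\geq1$, there are unitary conjugates $V_1'$ and $V_2'$ of $V_1$ and $V_2$ such that $V_0V_1'V_2'V_3=I$.
\end{lemma}

\begin{proof}
First, we choose self-adjoint operators $h_1,h_2$ such that the unital algebra they generate contains two isometries $v_1,v_2$ with orthogonal ranges. For instance, take two such isometries $s_1,s_2$ of $H$. On $H^4$, set
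$$h_1:=I\oplus2I\oplus3I\oplus4I\quad\text{and}\quad
h_2:=\begin{bmatrix}0&I&s_1&s_2\\I&0&I&0\\s_1^*&I&0&I\\s_2^*&0&I&0\end{bmatrix}.$$
The generated algebra contains all the matrix units, and hence $s_1\otimes I_4$ and $s_2\otimes I_4$. We replace $h_1$ and $h_2$ with direct sums of infinitely many copies of themselves. For a small $\theta>0$, we set
$$G_j:=(I+i\theta h_j)(I-i\theta h_j)^{-1}\ \ (j=1,2),\qquad G_3:=(G_1G_2)^{-1}.$$

We claim that $\calR:=[G_1,\calB(H)]+[G_2,\calB(H)]$ equals $\calB(H)$, where brackets denote additive commutators. The operators $g$ such that $[g,\calB(H)]\subset\calR$ form a unital algebra that is stable under inversion, because
$$[gg',z]=[g,g'z]+[g',zg]\quad\text{and}\quad[g^{-1},z]=-[g,g^{-1}zg^{-1}].$$
This algebra contains $h_1$ and $h_2$, and hence $v_1$ and $v_2$. Since $v_jzv_j^*-z=[v_j,zv_j^*]$, the space $\calR$ includes the range of
$$z\mapsto z-\tfrac12(v_1zv_1^*+v_2zv_2^*).$$
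This map is within $\frac12$ of the identity, so it is surjective. The claim follows.

Now, for small skew-adjoint operators $a_1,a_2$, set
$$\Psi_V(a_1,a_2):=\log\bigl(V_0\,e^{a_1}V_1e^{-a_1}\,e^{a_2}V_2e^{-a_2}\,V_3\bigr).$$
For $V=(I,G_1,G_2,G_3)$, this map vanishes at $0$, and its differential there is
$$\Delta(a_1,a_2)=(a_1-G_1a_1G_1^{-1})+G_1(a_2-G_2a_2G_2^{-1})G_1^{-1}.$$
The same formula maps $\calB(H)^2$ onto $\calR=\calB(H)$. Taking skew-adjoint parts, we see that $\Delta$ is onto the space of skew-adjoint operators. Let $\kappa$ be such that every skew-adjoint $z$ has a preimage of norm at most $\kappa\|z\|$.

Graves's theorem \cite{Graves} states that a map $\Psi$ has a zero if $\Psi-\Delta$ is $\frac1{2\kappa}$-Lipschitz on the ball of radius $\rho$ around $0$ and $\|\Psi(0)\|<\frac{\rho}{2\kappa}$. As $\Psi_V$ and its differential are jointly continuous in $V$ and $(a_1,a_2)$, these conditions hold for $\Psi_V$ if we choose first $\rho$, and then $\varepsilon$, small enough.
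\end{proof}

\subsection{Connected spectra: completing the proof}

\begin{prop}\label{interior}
Let $U$ be unitary with $\Sp(U)=\Spe(U)$, and let $\Omega$ be the interior of $\Sp(U)$ in the circle. If the spectral measure of $U$ is carried by $\varphi(\Omega)$, then $U$ is the product of three symmetries.
\end{prop}

\begin{proof}
We represent $U$ as the multiplication by a function $f$ on $L^2(\nu)$, where $\nu$ is a finite measure. Call a measurable set $B$ \emph{large} when $L^2(B)$ is infinite-dimensional. The inverse image under $f$ of any neighbourhood of a point of $\Sp(U)$ is large.

Every countable family of large sets can be shrunk to a family of pairwise disjoint large sets. Indeed, list the given sets as $B_0,B_1,\dots$, repeating each one infinitely often. A large set has subsets of arbitrarily small positive measure, so we can choose $C_l\subset B_l$ with $0<\nu(C_{l+1})\leq\nu(C_l)/3$. The sets $C_l\smallsetminus\bigcup_{l'>l}C_{l'}$ are pairwise disjoint and have positive measure. It remains to gather those that come from the same member of the family.

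Let $x\in\Sp(U)\cap\varphi(\Omega)$, and choose $y\in\Omega$ such that $xy^3=1$. Apply Lemma \ref{open}, with $\eta$ so small that the spectrum of each $yG_j$ lies in $\Omega$. This yields some $\varepsilon>0$. By the spectral theorem, $yG_j$ is within $\varepsilon/3$ of a unitary operator $D_j$ whose spectrum is a finite subset of $\Omega$ and whose eigenspaces are infinite-dimensional.

Countably many of the open discs with center $x$ and radius $\varepsilon/3$ cover $\Sp(U)\cap\varphi(\Omega)$. We label their data as $x_n$, $y_n$, $\varepsilon_n$, $G_{n,j}$ and $D_{n,j}$. By the above, we can choose pairwise disjoint large sets as follows:
\begin{itemize}
\item for each $n$, a set $B_n$ on which $|f-x_n|<\varepsilon_n/3$;
\item for each $n$, each $j\in\{1,2,3\}$ and each eigenvalue $z$ of $D_{n,j}$, a set $B_{n,j,z}$ on which $|f-z|<\varepsilon_n/3$.
\end{itemize}
Almost every remaining point satisfies $|f-x_n|<\varepsilon_n/3$ for some $n$, and we add it to $B_n$ for the least such $n$.

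Denote by $U_{n,0}$ the restriction of $U$ to $L^2(B_n)$, and by $U_{n,j}$ its restriction to $\bigoplus_zL^2(B_{n,j,z})$. Then $U$ is the direct sum of all these operators. After unitary identifications of their spaces with $H$, we have
$$\|x_n^{-1}U_{n,0}-I\|<\varepsilon_n\quad\text{and}\quad\|y_n^{-1}U_{n,j}-G_{n,j}\|<\varepsilon_n.$$
Since $x_ny_n^3=1$, Lemma \ref{open} gives unitary conjugates of $U_{n,0},\dots,U_{n,3}$ with product $I$. By Lemma \ref{induced}, $U_{n,0}\oplus\cdots\oplus U_{n,3}$ is the product of three symmetries. Summing over $n$ completes the proof.
\end{proof}

We can now finish the proof of Theorem \ref{arc}. Assume that (i) and (ii) hold. If $A\subset\varphi(A^\circ)$, then Proposition \ref{interior} applies directly.

Otherwise, $A\smallsetminus\varphi(A^\circ)$ consists of a single point $x$. This is clear if $L=\frac{2\pi}3$. If $L<\frac{2\pi}3$, then $A$ is a subarc of the longer arc $\varphi(A)$, so it contains at most one of its endpoints.

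By (ii), we can split $U=U'\oplus U''$, where $x$ is not an eigenvalue of $U'$ and where $U''$ is the direct sum of the following operators:
\begin{itemize}
\item for each endpoint $y\neq x$ such that $\varphi(y)=x$, $n_y$ copies of $\operatorname{diag}(x,y,y,y)$;
\item if $x$ is an endpoint and $\varphi(x)=x$, the scalar $x$ on a space of dimension $n_x$.
\end{itemize}
The blocks of the first kind are products of three symmetries by Lemma \ref{induced}, since $xy^3=1$. So is the block of the second kind, since either $x=\pm1$, or $x=\pm i$ and $n_x$ is even or infinite.

We have only removed eigenvectors for finitely many eigenvalues, so $U'$ still has spectrum $A$. Its spectral measure is carried by $A\smallsetminus\{x\}\subset\varphi(A^\circ)$. By Proposition \ref{interior}, $U'$ is the product of three symmetries. Hence so is $U$, and Theorem \ref{arc} is proved.

\section{Optimality issues}\label{optimality}

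In Theorem \ref{halfcircle}, half-circles cannot be replaced with arcs of any smaller length. To see this, let $\alpha,\beta$ be multiplicatively independent complex numbers of modulus $1$; they can be taken as close to antipodal as we wish. The operator $U:=\alpha I_H\oplus\beta I_H$ is the product of three involutions, by Theorem \ref{main}. We show that it is not the product of three symmetries.

Assume that $U=J_1J_2J_3$ for some symmetries $J_1,J_2,J_3$. Set $X:=UJ_3$ and $q:=-\alpha\beta$. Write $U=\omega(\cos\theta\,I+i\sin\theta\,J)$, where $J$ is a symmetry and $|\omega|=1$. As $\beta\neq-\alpha$, we have $|\sin\theta|<1$. The imaginary part of $\omega^{-1}X$ equals $\frac12\sin\theta\,(JJ_3+J_3J)$, and hence $i\omega\notin\Sp(X)$.

Now let $x\in\Spe(X)$. By Lemma \ref{intertwiner} and the similarity $X\simeq X^{-1}$, the sequence $(xq^{-n})_{n\geq0}$ stays in $\Spe(X)$ unless it meets $\{\pm\alpha,\pm\beta\}$. The same holds for $(x^{-1}q^{-n})_{n\geq0}$. They cannot both meet this set, since $\alpha$ and $\beta$ are multiplicatively independent. As $q$ is not a root of unity, it follows that $\Spe(X)$ is the whole circle. This is a contradiction.

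\medskip
Two questions are not settled here. Inside a resonant class, we have given a determinant obstruction but no criterion that covers every compact perturbation. For the finite-rank perturbations of a scalar, the answer follows from \cite{dSP1,dSP2}. In the unitary group, we have no characterization when the spectrum is disconnected and the essential spectrum lies in a closed half-circle. The above example shows that arithmetic conditions must then come into play.

\end{document}
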